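\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\prdim}{proj.dim}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\caC}{\mathcal{C}}
\newcommand{\caM}{\mathcal{M}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caP}{\mathcal{P}}
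\newcommand{\caQ}{\mathcal{Q}}
\newcommand{\caV}{\mathcal{V}}
\newcommand{\boX}{\mathbf{X}}
\newcommand{\boY}{\mathbf{Y}}
\newcommand{\boW}{\mathbf{W}}
\newcommand{\boh}{\mathbf{h}}
\newcommand{\hH}{\hat{H}}

\begin{document}
\title{Permutation lattices and special sections of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a discrete valuation domain or a field, with residue characteristic $p$. We determine the smallest class of $p$-groups with the following property: a lattice $M$ over an arbitrary finite group is a $p$-permutation lattice as soon as $M^V$ is a permutation $R[U/V]$-lattice for all sections $U/V$ in the class (cf.\ Thm.~A, Thm.~B). For odd $p$ it consists of the special $p$-groups of exponent $p$. In characteristic $0$ this gives a characterization of $p$-permutation lattices by the vanishing of first cohomology groups, which extends the theorem of Torrecillas and Weigel from cyclic $p$-groups to all finite groups. The same sections, with those of order at most $p$, determine the projective dimension of every finitely generated cohomological Mackey functor (cf.\ Thm.~D).
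\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let $R$ be a discrete valuation domain or a field, with maximal ideal $\mm$ and residue field $k$ of characteristic $p>0$. We call $R$ \emph{unramified} if it has characteristic $0$ and $\mm=pR$. For a finite group $G$, an \emph{$R[G]$-lattice} is an $R[G]$-module which is free of finite rank over $R$. It is a \emph{permutation lattice} if $G$ permutes one of its bases, and a \emph{$p$-permutation lattice} if a Sylow $p$-subgroup does.

B.~Torrecillas and Th.~Weigel proved that, for unramified $R$ and a cyclic $p$-group $G$, a lattice $M$ is a permutation lattice if and only if $H^1(U,M)=0$ for all subgroups $U$ (cf.\ \cite[Thm.~A]{TW}). The analogue for direct summands of permutation lattices over $\Z$ is due to S.~Endo and T.~Miyata, who also showed that this criterion does not extend beyond groups with cyclic Sylow subgroups (cf.\ \cite{EM1}, and \cite{EM2} for the combination with the dual condition). M.~Estanislau recently treated cyclic $p$-groups over ramified rings \cite{E1}. For other $p$-groups one has A.~Weiss' theorem \cite{W}, the criterion of G.~Cliff and Weiss \cite{CW}, and the extensions of Weiss' theorem by J.~MacQuarrie and P.~Zalesskii \cite{MZ} and by Estanislau \cite{E2}. These extensions fix a normal subgroup $N$ and impose conditions on several modules for $N$ and $G/N$ (see also \cite{MS}).

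By a \emph{$p$-section} $U/V$ of $G$ we mean a $p$-subgroup $U$ together with a normal subgroup $V$ of $U$. The invariants $M^V$ and the coinvariants $M_V$ are then $R[U/V]$-modules. In view of the inflation-restriction sequence and the description of lattices for groups of order $p$ (cf.\ \cite{D}), the theorem of Torrecillas and Weigel says that $M$ is a permutation lattice if $M^V$ is one for each section of order $p$. The aim of this paper is to find the exact form of this statement for all $G$ and all $R$.

For a $p$-group $Q$ let $\Phi(Q)$ be its Frattini subgroup, and let $\soc(Q)$ be the group of central elements of order dividing $p$. We define a class $\caC_R$ of non-trivial $p$-groups. If $p$ is odd, $\caC_R$ consists of the \emph{special groups of exponent $p$}, i.e., the groups of exponent $p$ which are elementary abelian or satisfy $\Phi(Q)=\soc(Q)$. If $p=2$, it consists of the groups satisfying one of the conditions
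\begin{itemize}
\item[(C1)] $Q$ is elementary abelian,
\item[(C2)] $\Phi(Q)=\soc(Q)$,
\item[(C3)] $|\Phi(Q)|=2$ and $|\soc(Q)|=4$,
\end{itemize}
except that the cyclic group $C_4$ and the dihedral group $D_8$ of order $8$ are omitted if $R$ is unramified, and $C_2$ is omitted if $R$ is a field. In \S\ref{ss:test} we attach to each $p$-group $Q$ an explicit $R[Q]$-lattice $T_Q$. It may be replaced by the trivial lattice when $|Q|=p$ and $R$ is unramified.

\begin{thmA}
Let $R$ be a discrete valuation domain or a field, with residue characteristic $p$, let $G$ be a finite group, and let $M$ be an $R[G]$-lattice. The following are equivalent.
\begin{itemize}
\item[(i)] $M$ is a $p$-permutation lattice.
\item[(ii)] $M^V$ is a permutation $R[U/V]$-lattice for every $p$-section $U/V\in\caC_R$.
\item[(iii)] $M_V$ is a permutation $R[U/V]$-lattice for every $p$-section $U/V\in\caC_R$.
\end{itemize}
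If $R$ has characteristic $0$, they are also equivalent to
\begin{itemize}
\item[(iv)] $H^1(U/V,\,T_{U/V}\otimes_R M^V)=0$ for every $p$-section $U/V\in\caC_R$.
\end{itemize}
\end{thmA}

If $G$ is a cyclic $p$-group and $R$ is unramified, only sections of order $p$ occur, and one recovers \cite[Thm.~A]{TW}. Theorem~A is best possible, in that no group can be removed from $\caC_R$. Call a lattice $M$ for a $p$-group $Q$ \emph{critical} if it is not a permutation lattice, although $\res^Q_H(M)$ is one for every proper subgroup $H$, and $M^N$ is one for every normal subgroup $N\neq1$.

\begin{thmB}
A finite $p$-group $Q$ has a critical $R[Q]$-lattice if and only if $Q\in\caC_R$.
\end{thmB}

L.~Chouinard's theorem \cite{Ch} detects projectivity on elementary abelian subgroups, and elementary abelian sections also govern the work of D.~Tambara \cite{T} and of P.~Balmer and M.~Gallauer \cite{BG} on permutation modules. One might therefore expect them to suffice in Theorem~A. For odd $p$ the first part of the next statement says exactly when they do. Recall that a $\Z[G]$-lattice is \emph{invertible} if it is a direct summand of a permutation lattice.

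\begin{corC}
Let $G$ be a finite group.
\begin{itemize}
\item[(a)] Let $p$ be odd. The elementary abelian $p$-sections suffice in Theorem~\textup{A(ii)} for all $R[G]$-lattices if and only if no $p$-section of $G$ is non-abelian of order $p^3$ and exponent $p$.
\item[(b)] A $\Z[G]$-lattice $M$ is invertible if and only if $M^V$ is an invertible $\Z[U/V]$-lattice for every prime $p$ and every $p$-section $U/V\in\caC_{\Z_{(p)}}$.
\end{itemize}
\end{corC}

As in \cite{TW}, let $\caM_R(G)$ be the category whose contravariant $R$-linear functors are the cohomological $G$-Mackey functors. Such a functor $\boX$ gives a cohomological $U/V$-Mackey functor $\boX[U/V]$, whose value at $H/V$ is $\boX_H$.

\begin{thmD}
Let $G$ be a finite group, and let $\boX$ be a finitely generated cohomological $G$-Mackey functor over $R$. Then
\[
\prdim\boX=\max\,\prdim\boX[U/V],\qquad
\gldim\caM_R(G)=\max\,\gldim\caM_R(U/V),
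\]
where $U/V$ runs over the $p$-sections which lie in $\caC_R$ or have order at most $p$.
\end{thmD}

For cyclic $p$-groups this reduces \cite[Thm.~E]{TW} to the group of order $p$. For dihedral $2$-groups and unramified $R$ only sections of order at most $4$ and exponent at most $2$ remain. This matches the exceptional role of dihedral groups in \cite{EM2} and \cite{BSW}.

The main work is the proof of Theorem~B. In \S\ref{s:nec} we show that, if the group is not elementary abelian, the Brauer quotients of a suitable critical lattice are concentrated on the subgroups of the socle. This produces a module for the quotient by the socle which is not free, but is free on all proper subgroups, and its existence restricts the group. In \S\ref{s:con} we reverse the process and build critical lattices from such modules. The passage from (ii) to (iv) in Theorem~A is a formal homological argument (cf.\ \S\ref{ss:test}), and we make no claim that the lattices $T_Q$ are as small as possible.

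\section{Permutation lattices and almost free modules}
\label{s:pre}

In \S\S\ref{s:pre}--\ref{s:con}, $G$ is a finite $p$-group. All modules are finitely generated. We write $\bar M=M/\mm M$ and $\nu_H=\sum_{h\in H}h$, and $\tr_L^H\colon M^L\to M^H$ denotes the transfer.

\subsection{Permutation lattices}
The ring $R[G]$ is local. By Nakayama's lemma, an endomorphism of $R[G/H]$ is invertible if and only if it acts by a unit on $R[G/H]_G\simeq R$. Hence $\End_G(R[G/H])$ is local, and the Krull--Schmidt--Azumaya theorem applies. In particular, direct summands of permutation lattices are permutation lattices. The subgroups $H$ for which $R[G/H]$ is a summand of a permutation lattice will be called its \emph{stabilizers}.

For $N\triangleleft G$ the $N$-orbit sums form a basis of $R[\Omega]^N$. Thus $R[G/H]^N\simeq R[G/HN]$, and invariants of permutation lattices commute with extension of scalars. Frobenius reciprocity gives the following.

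\begin{fact}
\label{fact:split}
Let $0\to C\to B\to M\to0$ be an exact sequence of $R[G]$-lattices.
\begin{itemize}
\item[(a)] If $M$ is a permutation lattice and $B^H\to M^H$ is surjective for all its stabilizers $H$, the sequence splits.
\item[(b)] If $C$ is a permutation lattice and the sequence splits over each of its stabilizers, the sequence splits.
\end{itemize}
\end{fact}

\subsection{Brauer quotients}
The \emph{Brauer quotient} of a lattice $M$ at $H\leq G$ is the $k[N_G(H)/H]$-module
\[
M(H)=M^H\Big/\Big(\mm M^H+\sum_{L<H}\tr_L^HM^L\Big)
\]
(cf.\ \cite{Br}). Suppose that $\res^G_H(M)=R[\Omega]$, and let $L\leq H$ and $\omega\in\Omega$. Writing $[L\omega]$ for the orbit sum, one has
\begin{equation}
\label{eq:orb}
\tr_L^H[L\omega]=|H_\omega:L_\omega|\cdot[H\omega].
\end{equation}
Hence $M(L)=k[\Omega^L]$ as modules for $N_H(L)/L$. The next lemma is a simple instance of the Puig correspondence (cf.\ \cite{Th}).

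\begin{lem}
\label{lem:summand}
Suppose that $\res^G_K(M)$ is a permutation lattice, and that $M(K)$ has a non-zero free $k[N_G(K)/K]$-summand. Then $R[G/K]$ is a direct summand of $M$.
\end{lem}

\begin{proof}
Put $H=N_G(K)$, and choose $m\in M^K$ such that $\tr_K^Hm$ is non-zero in $M(K)$. Some $K$-fixed element of a permutation basis of $\res^G_K(M)$ occurs in $\tr_K^Hm$ with a unit as coefficient. Let $f\colon M\to R$ be the corresponding coordinate function, which is $K$-invariant. Define $\alpha\colon R[G/K]\to M$ by $gK\mapsto gm$, and $\beta\colon M\to R[G/K]$ by $x\mapsto\sum_{gK}f(g^{-1}x)\,gK$. Then $\beta\alpha$ acts on the coinvariants by $\sum_{gK}f(g^{-1}m)$. The terms of this sum are constant on the $K$-orbits of $G/K$, so it is congruent to $f(\tr_K^Hm)$ modulo $p$. Thus $\beta\alpha$ is invertible.
\end{proof}

\subsection{Almost free modules}
\label{ss:var}
We call a $k[E]$-module, for a $p$-group $E$, \emph{almost free} if it is not free but is free over every proper subgroup of $E$. Chouinard's theorem \cite{Ch} states that a $k[E]$-module is projective if it is so over all elementary abelian subgroups. So almost free modules exist only if $E$ is elementary abelian, which we now assume.

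A class $\theta\in H^2(E,k)$ defines a polynomial function on $\bar k\otimes E$, where $\bar k$ is an algebraic closure of $k$. It is a quadratic form if $p=2$. If $p$ is odd, it is the linear form $\ell$ for which $\theta$ equals the Bockstein of $\ell$ modulo nilpotent classes. In both cases $\theta(e)\neq0$, for $1\ne e\in E$, if and only if $\theta$ restricts non-trivially to $\langle e\rangle$. Every $k[E]$-module $A$ has a closed homogeneous \emph{support variety} $\caV(A)\subseteq\bar k\otimes E$, defined over $k$, with the following properties (cf.\ \cite[Chap.~5]{Be}).
\begin{itemize}
\item[(V1)] $A$ is free over $E'\leq E$ if and only if $\caV(A)\cap(\bar k\otimes E')\subseteq\{0\}$.
\item[(V2)] $\caV(A\otimes A')=\caV(A)\cap\caV(A')$.
\item[(V3)] The variety of each term of a short exact sequence lies in the union of the other two varieties and $\{0\}$.
\item[(V4)] Let $I_E$ be the augmentation ideal of $k[E]$, and let $0\to k\to B_\theta\to I_E\to0$ be the extension with class $\theta\in H^2(E,k)$. Then $\caV(B_\theta)$ is the zero set of $\theta$.
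\item[(V5)] Every non-empty closed homogeneous subset defined over $\F_p$ is the variety of an $\F_p[E]$-module.
\end{itemize}
A point is \emph{generic} if it lies in no $\bar k\otimes E'$ with $E'<E$. For $E\neq1$ and a generic point $\xi\in\bar\F_p\otimes E$, let $A_\xi$ be an $\F_p[E]$-module whose variety is the union of the Galois conjugates of the line through $\xi$. It is almost free by (V1).

\begin{lem}
\label{lem:lift}
Let $K$ be a central elementary abelian subgroup of $G$ such that $E=G/K$ is elementary abelian. Let $\lambda\colon K\to\F_p$ be a homomorphism, and let $q_\lambda\in H^2(E,\F_p)$ be the image under $\lambda$ of the extension class of $G$. Let $A$ be a non-free $k[E]$-module, and suppose that there is an exact sequence of $\Z[G]$-modules
\[
0\longrightarrow A\overset{\iota}{\longrightarrow}\tilde A\overset{\rho}{\longrightarrow}A\longrightarrow0
\]
with $(x-1)y=\lambda(x)\,\iota\rho(y)$ for all $x\in K$ and $y\in\tilde A$. Then $q_\lambda$ vanishes at a non-zero point of $\caV(A)$.
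\end{lem}

\begin{proof}
Choose a section $s\colon E\to G$, and write $s(e)s(e')=c(e,e')s(ee')$. Let $a\in A^E$, choose $y$ with $\rho(y)=a$, and write $s(e)y=y+\iota b(e)$. Computing $s(e)s(e')y$ in two ways gives
\[
b(e)+e\,b(e')=b(ee')+\lambda(c(e,e'))\,a .
\]
Thus multiplication by $q_\lambda$ kills $\hH^0(E,A)$, and this group is non-zero because $A$ is not free. If $q_\lambda$ had no zero on $\caV(A)\setminus\{0\}$, then $B_{q_\lambda}\otimes A$ would be free, and multiplication by $q_\lambda$ would be bijective on $\hH^\bullet(E,A)$.
\end{proof}

\begin{rem}
\label{rem:four}
Let $p=2$, let $R$ be unramified, and let $K=\langle z\rangle$ have order $2$. If $z$ acts as $-1$ on an $R[G]$-lattice $L$, then $\tilde A=L/4L$ provides such a sequence for $A=\bar L$ and $\lambda\neq0$. Here $q_\lambda$ is the quadratic form $gK\mapsto\lambda(g^2)$.
\end{rem}

\section{Groups which have a critical lattice}
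\label{s:nec}

In this section we assume that $G$ is not elementary abelian and has a critical lattice. We show that $G\in\caC_R$.

\subsection{A reduction}

\begin{prop}
\label{prop:red}
There is a critical lattice $C$ with $C(G)=0$ which has no direct summand of the form $R[G/H]$.
\end{prop}

\begin{proof}
Let $M$ be critical. Lift a basis of $M(G)$ to a map $R^a\to M^G$, and consider
\[
0\longrightarrow C_0\longrightarrow P=R^a\oplus\bigoplus_{H<G}R[G/H]\otimes_RM^H\longrightarrow M\longrightarrow0,
\]
where $G$ acts trivially on the factors $M^H$, and $gH\otimes m\mapsto gm$. The map $P^H\to M^H$ is surjective for all $H$; for $H=G$ use Nakayama's lemma. By Fact~\ref{fact:split}(a) the sequence splits over every proper subgroup, and its $N$-invariants form a split exact sequence for every normal subgroup $N\neq1$. Hence all these restrictions and invariants of $C_0$ are permutation lattices.

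Put $\Phi=\Phi(G)\neq1$. Every lattice $X$ satisfies $X(G)=X^\Phi(G/\Phi)$, because all maximal subgroups contain $\Phi$. Therefore $0\to C_0(G)\to P(G)\to M(G)\to0$ is exact. Since $P(G)=k^a\to M(G)$ is bijective, $C_0(G)=0$.

If $C_0$ were a permutation lattice, its stabilizers would be proper subgroups. The sequence would then split by Fact~\ref{fact:split}(b), and $M$ would be a permutation lattice. So $C_0$ is critical, and we obtain $C$ by splitting off summands $R[G/H]$ as long as possible.
\end{proof}

\subsection{Peaks}
Fix such a lattice $C$. A \emph{peak} is a subgroup $K$ which is maximal subject to $C(K)\neq0$. Peaks exist because $C(1)\neq0$, and they are proper subgroups. For $H<G$, every stabilizer of $\res^G_H(C)$ lies in a peak.

\begin{lem}
\label{lem:peak}
\textup{(a)} Every peak $K$ contains $\Phi(G)$, and $C(K)$ is an almost free $k[G/K]$-module.

\textup{(b)} If $1\neq N\triangleleft G$ and $H/N$ is a stabilizer of $C^N$, then $H\leq KN$ for some peak $K$.
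\end{lem}

\begin{proof}
(a) By Lemma~\ref{lem:summand}, $C(K)$ is not free over $N_G(K)/K$. Let $K\leq H\leq N_G(K)$ with $H<G$, and write $\res^G_H(C)=R[\Omega]$. By the maximality of $K$, the group $H/K$ acts freely on $\Omega^K$, so $C(K)$ is free over $H/K$. Hence $N_G(K)=G$ and $C(K)$ is almost free. In particular $G/K$ is elementary abelian.

(b) For every subgroup $H$ one has
\[
C^H=\sum_{K\text{ peak}}\tr_{H\cap K}^HC^{H\cap K}.
\]
This is clear if $H$ lies in a peak. Otherwise $C(H)=0$, and it follows from Nakayama's lemma and induction on $|H|$. If $H/N$ is a stabilizer of $C^N$, then $C^N(H/N)\neq0$, and so $(H\cap K)N=H$ for some peak $K$.
\end{proof}

Let $N$ be central of order $p$, let $H$ be a proper normal subgroup of $G$ containing $N$, and write $\res^G_H(C)=R[\Omega]$. Then $C^N(H/N)$ has a basis consisting of the $H$-orbit sums whose stabilizer is $H$ or a complement $L$ of $N$ in $H$. By \eqref{eq:orb}, those with stabilizer $L$ span the image $Y_L$ of $\tr_L^HC^L$. We obtain an exact sequence of $k[G/H]$-modules
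\begin{equation}
\label{eq:Y}
0\longrightarrow\bigoplus_LY_L\longrightarrow C^N(H/N)\longrightarrow C(H)\longrightarrow0,
\end{equation}
in which $G$ permutes the $Y_L$ as it conjugates the complements $L$.

\begin{prop}
\label{prop:soc}
The only peak is $\soc(G)$. In particular $\Phi(G)\leq\soc(G)$.
\end{prop}

\begin{proof}
Let $K$ be a peak. We first show that $K\leq\soc(G)$. Otherwise $[G,K]K^p$ is a non-trivial normal subgroup of $G$, and it contains a central subgroup $N$ of order $p$. As $N\leq\Phi(G)$, all peaks contain $N$. By Lemma~\ref{lem:peak}(b), $G/K$ acts freely on the $K/N$-fixed points of a permutation basis of $C^N$. Thus $C^N(K/N)$ is free over $G/K$.

Consider \eqref{eq:Y} for $H=K$. Its left term $Y$ is free over the proper subgroups of $G/K$, because the other two terms are. No complement $L$ is normal in $G$, since a normal subgroup of $G$ of index $p$ in $K$ contains $[G,K]K^p$. Hence $Y_L$, being a summand of $Y$ over the proper subgroup $N_G(L)/K$, is free over this subgroup. As $Y$ is a sum of modules induced from such $Y_L$, it is free over $G/K$. Then $C(K)$ is free as well, contrary to Lemma~\ref{lem:peak}(a).

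So all peaks lie in $\soc(G)$, which is a proper subgroup. Suppose that $N\leq\soc(G)$ has order $p$ and is not contained in the peak $K$. Put $H=KN$. Then $C(H)=0$, and all complements of $N$ in $H$ are central. By \eqref{eq:Y}, $Y_K$ is a direct summand of the permutation $k[G/H]$-module $C^N(H/N)$. Its stabilizers lie in $\soc(G)/H$ by Lemma~\ref{lem:peak}(b), so they are proper subgroups of $G/H$.

On the other hand, $\Omega^K$ is the union of the $H$-orbits with stabilizer $K$. Hence $\tr_K^H$ induces an isomorphism $C(K)_N\simeq Y_K$. Since $C(K)$ is almost free, $Y_K$ is free over all proper subgroups of $G/H$. Therefore its stabilizers are trivial, and $Y_K$ is free. This gives
\[
\dim C(K)=p\cdot\dim Y_K=|G/K|\cdot\dim C(K)_G .
\]
So $C(K)$ is free, a contradiction.
\end{proof}

\subsection{The multiplicity module of the regular orbits}
From now on $K=\soc(G)$, $|K|=p^n$ and $E=G/K$. For an $R[G]$-lattice $M$ put
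\begin{equation}
\label{eq:F}
F(M)=\nu_K\bar M .
\end{equation}
This is an additive functor to $k[E]$-modules, so it is exact on sequences which split over $K$. One has $F(R[G])\simeq k[E]$, and $F(M)=0$ if a non-trivial subgroup of $K$ acts trivially on $M$.

Write $\res^G_K(C)=R[\Omega]$. For $L\leq K$ let $X_L=\tr_L^K(\bar C^L)$. This is a $k[E]$-submodule of $\bar C^K$. By \eqref{eq:orb} it is spanned by the $K$-orbit sums whose stabilizer lies in $L$. Put $F=F(C)=X_1$.

\begin{prop}
\label{prop:F}
The $k[E]$-module $X_L$ is free for $L\neq1$, and $F$ is almost free.
\end{prop}

\begin{proof}
Let $L\neq1$. By Lemma~\ref{lem:peak}(b), $C^L$ is a sum of lattices $R[G/L']$ with $L\leq L'\leq K$. Such a summand contributes $k[E]$ to $X_L$ if $L'=L$, and $0$ otherwise. So $X_L$ is free. In the same way $F$ is free over $H/K$ for $K\leq H<G$, because the stabilizers of $\res^G_H(C)$ lie in $K$.

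Put $F_L=X_L/\sum_{L'<L}X_{L'}$. The description by orbit sums shows that $\sum_{L'<L}X_{L'}$ has a filtration with factors $F_{L'}$, $L'<L$. If $F=F_1$ were free, then by induction all $F_L$ would be free. But $F_K=C(K)$ is not.
\end{proof}

\begin{prop}
\label{prop:exp}
If $p$ is odd, $G$ has exponent $p$. If $p=2$ and $R$ is unramified, $G$ is neither $C_4$ nor $D_8$.
\end{prop}

\begin{proof}
Let $p$ be odd, let $I$ be the augmentation ideal of $k[K]$, and put $d=n(p-1)$. The annihilator of $I^{d-1}$ in $k[K]$ is $I^2$. Since $p\geq3$, the ideal $I^{d-1}$ kills $k[K/L]$ for all $L\neq1$. Let $B\subseteq\bar C$ be the submodule of elements killed by $I^{d-1}$. Then $\bar C/B$ is free over $k[K]/I^2$, and $\nu_K$ induces a $G$-isomorphism $k\otimes_{k[K]}(\bar C/B)\simeq F$.

Given $\lambda\colon K\to\F_p$, map $k[K]/I^2$ to the dual numbers $k[\varepsilon]$ by $x\mapsto1+\lambda(x)\varepsilon$. Then $k[\varepsilon]\otimes_{k[K]}(\bar C/B)$ is an extension of $F$ by $F$ as in Lemma~\ref{lem:lift}. So the linear form $q_\lambda$ vanishes at a non-zero point of $\caV(F)$. This point is generic, as $F$ is almost free. Since the form is defined over $\F_p$, it must be zero. Thus $q_\lambda$ restricts trivially to every subgroup of order $p$ of $E$, which means that $\lambda(g^p)=0$ for all $g\in G$. As $\lambda$ was arbitrary, $G$ has exponent $p$.

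Now let $p=2$, let $R$ be unramified, and let $G$ be $C_4$ or $D_8$. The generator of $K$ acts as $-1$ on the lattice $L=C/C^K$, and $\nu_K$ induces an isomorphism $\bar L\simeq F$. By Remark~\ref{rem:four} the squaring form of $G$ has a generic zero. But this form is $u^2$ or $uv$, for non-zero linear forms $u,v$ over $\F_2$, a contradiction.
\end{proof}

\begin{prop}
\label{prop:factor}
Either $K=\Phi(G)$, or else $p=2$, $|\Phi(G)|=2$ and $|K|=4$.
\end{prop}

\begin{proof}
Suppose that $K\neq\Phi(G)$, and let $H$ be a maximal subgroup not containing $K$. Put $K_1=H\cap K$, so that $1\neq\Phi(G)\leq K_1$ and $H/K_1\simeq E$. The stabilizers of $\res^G_H(C)$ lie in $K_1$. Hence $D=\nu_{K_1}\bar C$ is a free module for $H/K_1$, which we identify with $E$.

Let $\mathcal N$ be the set of complements of $K_1$ in $K$; it has $|K_1|$ elements. A regular $K$-orbit of $\Omega$ contributes to $D$ a copy of $k[K/K_1]$, whose socle is spanned by the orbit sum. An orbit with stabilizer in $\mathcal N$ contributes the line spanned by its orbit sum. The other orbits contribute $0$. Choose $z\in K\setminus K_1$. It follows that $X_N\subseteq D$ for $N\in\mathcal N$, and that $(z-1)^{p-1}\colon D\to F$ is a surjection with kernel
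\[
D'=(z-1)D+\sum_{N\in\mathcal N}X_N .
\]
Fix $N_0\in\mathcal N$. Looking at the orbits again, one finds a decomposition of $k[E]$-modules
\[
D'/X_{N_0}\simeq\big((z-1)D+X_{N_0}\big)/X_{N_0}\ \oplus\bigoplus_{N\neq N_0}X_N/F .
\]

Let $s(A)$ be the number of non-free summands in a decomposition of a $k[E]$-module $A$ into indecomposables. The outer terms of a short exact sequence with free middle term have the same value of $s$. Since $D/X_{N_0}$ and all $X_N$ are free, $s(D'/X_{N_0})=s(F)=s(X_N/F)$. Hence $s(F)\geq(|K_1|-1)\,s(F)$. As $s(F)>0$, this forces $|K_1|=2$, and the assertion follows.
\end{proof}

Propositions~\ref{prop:exp} and~\ref{prop:factor} show that $G\in\caC_R$.

\section{Construction of critical lattices}
\label{s:con}

\subsection{Elementary abelian groups}

\begin{prop}
\label{prop:elab}
A non-trivial elementary abelian $p$-group $G$ has a critical lattice, unless $|G|=2$ and $R$ is a field.
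\end{prop}

\begin{proof}
For $|G|=p$ we only need a lattice which is not a permutation lattice. The augmentation ideal will do, unless $R$ has characteristic $2$. In that case, if $\mm=\pi R\neq0$, let the generator of $G$ act on $R^2$ by $\left(\begin{smallmatrix}1&\pi\\0&1\end{smallmatrix}\right)$. Over a field of characteristic $2$ every module for $C_2$ is a permutation module.

Let $|G|>p$, and put $P=\bigoplus_HR[G/H]$, where $H$ runs over the maximal subgroups. Let $\delta\in P$ be the sum of all basis elements, and put $M=P/R\delta$. The inclusion $R\delta\to P$ splits over every proper subgroup. For $1\neq N<G$ the inclusion $R\delta\to P^N$ splits over $G$, as one sees by projecting to $R[G/H]^N\simeq R$ for some $H$ not containing $N$. So all proper restrictions of $M$, and all $M^N$ with $N\neq1$, are permutation lattices.

If $y\in P$ maps into $M^G$, then $(g-1)y=\varphi(g)\delta$ for a homomorphism $\varphi\colon G\to R$. The $H$-component of $y$ is fixed by $H$, so $\varphi$ vanishes on all maximal subgroups. Hence $\varphi=0$, and $P^G\to M^G$ is surjective. If $M$ were a permutation lattice, Fact~\ref{fact:split}(a) would make $R$ a summand of $P$, which it is not.
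\end{proof}

\subsection{Admissible lattices}
In the rest of this section $G$ is not elementary abelian, $K=\soc(G)$ contains $\Phi(G)$, $|K|=p^n$, and $E=G/K$. The functor $F$ is defined by \eqref{eq:F}. For $H\leq G$ let $\caP(H)$ be the class of permutation $R[H]$-lattices all of whose stabilizers lie in $K$. Note that $F(P)$ is free for $P\in\caP(G)$.

We call an $R[G]$-lattice $M$ \emph{admissible} if $\res^G_H(M)\in\caP(H)$ for all $H<G$, and $F(M)$ is not free. It is \emph{strongly admissible} if, in addition, $M^L\in\caP(G)$ for all $1\neq L\leq K$.

\begin{lem}
\label{lem:adm}
A strongly admissible lattice is critical. If $M$ is a strongly admissible $\Z_{(p)}[G]$-lattice, then $R\otimes M$ is strongly admissible for every $R$.
\end{lem}

\begin{proof}
Every normal subgroup $N\neq1$ meets $K$ non-trivially, so $M^N$ is a permutation lattice. If $M$ were a permutation lattice, then $M^K\in\caP(G)$ would force $M\in\caP(G)$, and $F(M)$ would be free. For the last assertion, $\res^G_K(M)$ is a permutation lattice, so $(R\otimes M)^L=R\otimes M^L$ for $L\leq K$. Moreover $F(R\otimes M)=k\otimes_{\F_p}F(M)$.
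\end{proof}

\begin{prop}
\label{prop:descent}
If $K=\Phi(G)$ and there is an admissible lattice, then there is a strongly admissible one.
\end{prop}

\begin{proof}
Let $1\leq j\leq n$. Suppose that $M$ is admissible and that $M^L\in\caP(G)$ for all $L\leq K$ with $|L|>p^j$; for $j=n$ the latter condition is empty. We construct an admissible $M'$ with $(M')^L\in\caP(G)$ for $|L|\geq p^j$. The proposition then follows by downward induction on $j$.

Choose $P\in\caP(G)$ and a map $P\to M$ which is surjective on the $L$-invariants for all $L\leq K$. Together with the inclusions $M^L\subseteq M$ it gives an exact sequence
\[
0\longrightarrow M'\longrightarrow B=P\oplus\bigoplus_{L\leq K,\ |L|=p^j}M^L\longrightarrow M\longrightarrow0 .
\]
A maximal subgroup $H$ contains $K$, so $\res^G_H(B)\in\caP(H)$. The sequence splits over $H$ by Fact~\ref{fact:split}(a), whence $\res^G_H(M')\in\caP(H)$. As $F(B)=F(P)$ is free and $F(M)$ is not, $F(M')$ is not free. So $M'$ is admissible.

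If $|L|>p^j$, then $B^L$ and $M^L$ lie in $\caP(G)$, and $B^L\to M^L$ splits by Fact~\ref{fact:split}(a). Thus $(M')^L\in\caP(G)$. If $|L|=p^j$, the map $B^L\to M^L$ is the identity on the summand $M^L$. Its kernel is therefore isomorphic to $P^L\oplus\bigoplus_{L'\neq L}M^{LL'}$, where $|L'|=p^j$. This lattice lies in $\caP(G)$.
\end{proof}

\subsection{Resolutions}
\label{ss:res}
Choose a basis $x_1,\dots,x_n$ of $K$. We use one of two choices of a set $\caQ$ of subgroups of $K$ and a complex $S_\bullet$ of $R[K]$-lattices. Resolutions of this kind also occur in \cite{T} and \cite{BSW}.

\smallskip
\noindent(I) The set $\caQ$ consists of the subgroups generated by subsets of the basis. The complex $S_\bullet$ is the tensor product over $R$ of the complexes $R\to R[\langle x_i\rangle]$, $1\mapsto\nu_{\langle x_i\rangle}$, placed in degrees $1$ and $0$.

\smallskip
\noindent(II) Here $p=2$, $n\geq2$ and $R=\Z_{(2)}$. Put $K_0=\langle x_1,x_2\rangle$. The set $\caQ$ consists of the products of a subgroup of $K_0$ with a subgroup generated by a subset of $\{x_3,\dots,x_n\}$. In the tensor product, the first two factors are replaced by
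\[
R^2\longrightarrow\bigoplus_{N<K_0,\ |N|=2}R[K_0/N]\longrightarrow R[K_0].
\]
The right map identifies $R[K_0/N]$ with $\nu_NR[K_0]$, and has cokernel $\F_2$. Its kernel $R^2$ consists of the fixed vectors $\sum_Nc_N\nu_{K_0/N}$ with $\sum_N c_N=0$.

\smallskip
In both cases each factor becomes exact on taking invariants under a non-trivial subgroup of the corresponding direct factor of $K$. Hence $S_\bullet^L$ is exact for $1\neq L\in\caQ$. The complex $S_\bullet$ has length $n$, one has $S_0=R[K]$, and its other terms are sums of lattices $R[K/L]$ with $1\neq L\in\caQ$. For $K\leq H\leq G$ put
\[
\Gamma_H=R[H]/(\nu_L\mid1\neq L\in\caQ).
\]
Then $S_\bullet$ is a resolution of $\Gamma_K$. In case (I), $\Gamma_K=\caO^{\otimes n}$, where $\caO=R[t]/(1+t+\dots+t^{p-1})$. In case (II), $\Gamma_K=\F_2$ and $\Gamma_G=\F_2[E]$.

Let $H\leq G$, and assume that $K\leq H$ or that $\caQ$ contains all subgroups of $K$. Let $\caP_\caQ(H)$ be the category of finite sums of lattices $R[H/L]$, where $L\in\caQ$ and $L\leq H$. Its finitely generated contravariant $R$-linear functors to $R$-modules are the finitely generated modules over a noetherian ring, and the projective ones are the representable functors.

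Let $Z$ be an $R[H]$-module killed by $\nu_L$ for all $1\ne L\in\caQ$ with $L\leq H$. An endomorphism of $R[H]$ which factors through $R[H/L]$ is multiplication by an element of $\nu_LR[H]$. So there is a functor $\boW_Z$ with value $Z$ at $R[H]$ and value $0$ at $R[H/L]$ for $L\neq1$. It depends exactly on $Z$. A projective resolution of $\boW_Z$ is the same as a resolution $P_\bullet$ of $Z$ by objects of $\caP_\caQ(H)$ such that $P_\bullet^L$ is exact for all these $L\neq1$. We call it a \emph{$\caQ$-resolution}. One exists with $P_0$ free, and $\caQ$-resolutions restrict to $\caQ$-resolutions.

The functor $\Hom_H(-,M)$, for $M=\ker(P_n\to P_{n-1})$, is the $(n+1)$-st syzygy of $\boW_Z$. Since $R[H]$ belongs to $\caP_\caQ(H)$, we conclude that
\begin{equation}
\label{eq:syz}
\prdim\boW_Z\leq n+1\quad\Longrightarrow\quad M\in\caP_\caQ(H).
\end{equation}

A $\Gamma_G$-module $Z$ will be called \emph{suitable} if it is free over $\Gamma_K$ and the $k[E]$-module $k\otimes_{R[K]}Z$ is almost free.

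\begin{prop}
\label{prop:syz}
Let $Z$ be suitable, let $P_\bullet$ be a $\caQ$-resolution of $Z$ over $G$ with $P_0$ free, and put $M=\ker(P_n\to P_{n-1})$. Then $\res^G_H(M)\in\caP_\caQ(H)$ for $K\leq H<G$, and $F(M)$ is not free. In particular, $M$ is admissible if $K=\Phi(G)$.
\end{prop}

\begin{proof}
Let $K\leq H<G$. Lifting a $k[H/K]$-basis of $k\otimes_{R[K]}Z$ gives a surjection $\Gamma_H^s\to Z$ between free $\Gamma_K$-modules of the same rank. So $Z$ is free over $\Gamma_H$. As $\ind_K^H(S_\bullet)$ is a $\caQ$-resolution of $\Gamma_H$ of length $n$, the first claim follows from \eqref{eq:syz}.

Over $K$, the complex $0\to M\to P_n\to\dots\to P_0$ is thus a $\caQ$-resolution of a free $\Gamma_K$-module. Hence it is homotopy equivalent to a sum of copies of $S_\bullet$. The complex $F(S_\bullet)$ is concentrated in degree $0$. Moreover $\nu_K$ identifies $k\otimes_{R[K]}P_0$ with $F(P_0)$, and the image of $P_1$ with the image of $F(P_1)$. We obtain an exact sequence of $k[E]$-modules
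\[
0\to F(M)\to F(P_n)\to\dots\to F(P_0)\to k\otimes_{R[K]}Z\to0 .
\]
The modules $F(P_i)$ are free and the last term is not, so $F(M)$ is not free.
\end{proof}

\subsection{Suitable modules}
In case (II) every module $A_\xi$ of \S\ref{ss:var} is suitable. In case (I), with $p=2$ and $R$ a field, $\Gamma_G=k[E]$, and $k\otimes A_\xi$ is suitable. The other cases we need are as follows.

\begin{prop}
\label{prop:suit}
In case \textup{(I)} a suitable module exists under each of these hypotheses:
\begin{itemize}
\item[(a)] $p$ is odd, $G$ has exponent $p$, and $R=\Z_{(p)}$;
\item[(b)] $p=2$, $n=1$, and $R$ is a discrete valuation domain with $2\in\mm^2$;
\item[(c)] $p=2$, $n=1$, $R=\Z_{(2)}$, and $G$ is neither $C_4$ nor $D_8$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\xi\in\bar\F_p\otimes E$ be generic, and let $Y_0$ be the kernel of a surjection $\Z_{(p)}[E]^m\to A_\xi$. Then $Y_0/pY_0$ is an extension of a syzygy of $A_\xi$ by $A_\xi$, so its variety lies in $\caV(A_\xi)$. It is not free, for otherwise $Y_0$ would be free, and $A_\xi$ would have trivial Tate cohomology. Its variety is defined over $\F_p$, and therefore equals $\caV(A_\xi)$. Put $Y=R\otimes Y_0$.

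Under each hypothesis $\caO$ is a discrete valuation domain with residue field $k$; let $\varpi$ be a uniformizer. Let $\Gamma_i$ be the quotient of $\Gamma_G$ obtained by setting $x_j=1$ for $j\neq i$ in $R[G]$ and imposing only the relation $\nu_{\langle x_i\rangle}=0$; that is,
\[
\Gamma_i=R\big[G/\langle x_j\mid j\neq i\rangle\big]\big/(\nu_{\langle x_i\rangle}),
\]
regarded as a quotient ring of $R[G]$ (and of $\Gamma_G$ only when $n=1$). It is a local ring, free over $\caO$, with $\Gamma_i/\varpi\Gamma_i=k[E]$. Its maximal ideal $Z_i$ is free over $\caO$, and there is an exact sequence
\[
0\longrightarrow k\simeq\varpi\Gamma_i/\varpi Z_i\longrightarrow Z_i/\varpi Z_i\longrightarrow I_E\longrightarrow0 .
\]
Let $\theta_i\in H^2(E,k)$ be its class. With the diagonal action of $G$, the tensor product
\[
Z=Z_1\otimes_R\dots\otimes_RZ_n\otimes_RY
\]
is a $\Gamma_G$-module, since $x_i$ acts only on the factor $Z_i$. It is free over $\Gamma_K=\caO^{\otimes n}$, and $k\otimes_{R[K]}Z$ is the tensor product of $\bar Y$ and the $Z_i/\varpi Z_i$. By (V1), (V2) and (V4), $Z$ is suitable if $\theta_i(\xi)=0$ for all $i$.

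To compute $\theta_i$, let $g\in G\setminus K$, and let $\gamma\in\caO$ be the image of $g^p$ in $\Gamma_i$. Then $\Gamma_i$ is free over the one-dimensional local ring $\Gamma'=\caO[t]/(t^p-\gamma)$ generated by $g$ over $\caO$. Now $\theta_i(gK)\neq0$ if and only if $Z_i/\varpi Z_i$ is free over $\langle gK\rangle$. This means that $Z_i$ is free over $\Gamma'$, i.e., that $k$ has projective dimension at most $1$ over $\Gamma'$, i.e., that $\Gamma'$ is regular. If $g^p=1$, then $\Gamma'$ is not a domain, hence not regular. If $p=2$, $n=1$ and $g^2\neq1$, then $\Gamma'\simeq R[s]/(s^2-2s+2)$, which is regular if and only if $2\notin\mm^2$.

In cases (a) and (b) the linear, respectively quadratic, forms $\theta_i$ therefore vanish on $E$. So they are zero, and any $\xi$ will do. In case (c), $\theta_1$ is the squaring form $q\neq0$ of $G$. Suppose that $q=uv$ with linear forms $u,v$ over $\F_2$. The elements of $\ker u\cap\ker v$ lift to elements of $\soc(G)=K$, so this intersection is trivial. Then $G$ is $C_4$ or $D_8$, which is excluded. Thus $q$ is irreducible over $\F_2$, and does not divide the product of all non-zero linear forms. By the Nullstellensatz it has a generic zero $\xi$.
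\end{proof}

\subsection{The groups of type (C3)}
These groups have maximal subgroups which do not contain $K$, and need a separate argument.

\begin{prop}
\label{prop:C3}
If $|\Phi(G)|=2$ and $|K|=4$, there is a strongly admissible $\Z_{(2)}[G]$-lattice.
\end{prop}

\begin{proof}
Let $R=\Z_{(2)}$ and use case (II), so that $n=2$ and $\caQ$ consists of all subgroups of $K$. Put $\Phi(G)=\langle a\rangle$. The map $gK\mapsto g^2$ is a non-zero quadratic form $q$ on $E$. Choose a generic $\xi$ with $q(\xi)\neq0$, and let $P_\bullet$ and $M$ be as in Proposition~\ref{prop:syz} for $Z=A_\xi$.

Let $H$ be a maximal subgroup not containing $K$. Then $H\cap K=\langle a\rangle$ and $H/\langle a\rangle\simeq E$, with squaring form $q$. Put $\Gamma=R[H]/(1+a)$, so that $\Gamma/2\Gamma=\F_2[E]$. Let $L$ be the kernel of a surjection $\Gamma^m\to A_\xi$. Then $\bar L$ is an extension of a syzygy of $A_\xi$ by $A_\xi$, so $q$ has no zero on $\caV(\bar L)\setminus\{0\}$. By Lemma~\ref{lem:lift} and Remark~\ref{rem:four}, $\bar L$ is free over $E$. Hence $L$ is free over $\Gamma$.

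Over $H$, the module $\Gamma$ has the $\caQ$-resolution $R[H/\langle a\rangle]\to R[H]$. Therefore $\boW_{A_\xi}$ has projective dimension at most $2$ over $H$, and $\res^G_H(M)\in\caP(H)$ by \eqref{eq:syz}. Together with Proposition~\ref{prop:syz}, this shows that $M$ is admissible.

Finally, let $1\neq N\leq K$. The complex $0\to M^N\to P_2^N\to P_1^N\to P_0^N\to0$ is exact, and remains so on taking invariants under any subgroup of $K$. By Fact~\ref{fact:split}(a) it splits, starting from the right. Hence $M^N\in\caP(G)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The trivial group has no critical lattice. For the other elementary abelian groups see Proposition~\ref{prop:elab}. Let $G$ be any other $p$-group. If it has a critical lattice, then $G\in\caC_R$ by \S\ref{s:nec}.

Conversely let $G\in\caC_R$. If $G$ is of type (C3), apply Proposition~\ref{prop:C3} and Lemma~\ref{lem:adm}. Otherwise $K=\Phi(G)$. If $G$ is neither $C_4$ nor $D_8$, there is a suitable module over $\Z_{(p)}$: use Proposition~\ref{prop:suit}(a) for odd $p$, Proposition~\ref{prop:suit}(c) for $p=2$ and $n=1$, and case (II) for $p=2$ and $n\geq2$. If $G$ is $C_4$ or $D_8$, then $R$ is not unramified. So $R$ is a field or satisfies Proposition~\ref{prop:suit}(b), and there is a suitable module over $R$. In all cases Propositions~\ref{prop:syz} and~\ref{prop:descent} give a strongly admissible lattice, and Lemma~\ref{lem:adm} gives a critical $R[G]$-lattice.
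\end{proof}

\begin{rem}
The dependence on $R$ is visible in a small example. Let $R=\Z_2[i]$, and let a generator of $C_4$ act as $t$ on $M=R[t]/((t^2-1)(t-i))$. The subgroup $N=\langle t^2\rangle$ permutes the basis $1,\,t^2,\,t-i$, and $M^N=(t-i)M$ is free over $R[C_4/N]$. But the character of $M$ is not rational, so $M$ is critical. In particular, \cite[Cor.~B]{TW} does not hold verbatim over ramified rings.
\end{rem}

\section{Lattices and cohomological Mackey functors for finite groups}
\label{s:app}

\subsection{Test lattices}
\label{ss:test}
Let $Q$ be a $p$-group. In this subsection $H$ and $L$ run over representatives of the conjugacy classes of subgroups of $Q$. Let $\mathfrak r(L,H)$ be the $R$-module of those $Q$-homomorphisms $R[Q/L]\to R[Q/H]$ which are not isomorphisms. Define lattices $J_H$ and $T_H'$ as the kernels of the evaluation maps
\begin{align*}
B_H&=\bigoplus_LR[Q/L]\otimes_R\mathfrak r(L,H)\longrightarrow R[Q/H],\\
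B'_H&=\bigoplus_LR[Q/L]\otimes_RJ_H^L\longrightarrow J_H,
\end{align*}
where $Q$ acts trivially on the second factors. Put $T_Q=\bigoplus_HT'_H$. The second map gives a coflasque resolution of $J_H$ in the sense of \cite{CTS}. In terms of Mackey functors, $T'_H$ is a third syzygy of the simple functor attached to $H$.

\begin{prop}
\label{prop:test}
Let $R$ have characteristic $0$. An $R[Q]$-lattice $M$ is a permutation lattice if and only if $H^1(Q,T_Q\otimes_RM)=0$.
\end{prop}

\begin{proof}
For every subgroup $L$ the map $(B'_H)^L\to J_H^L$ is surjective, and $H^1(L,B'_H)=0$ as $R$ has characteristic $0$. Hence $H^1(L,T'_H)=0$. By Shapiro's lemma the condition holds for permutation lattices.

For the converse put $X=\bigoplus_LR[Q/L]$ and $\Lambda=\End_Q(X)$, a noetherian semiperfect ring. Its simple right modules $\Sigma_H$ have partial projective resolutions
\[
\Hom_Q(X,B'_H)\to\Hom_Q(X,B_H)\to\Hom_Q(X,R[Q/H])\to\Sigma_H\to0 .
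\]
Consider the left $\Lambda$-module $\tilde M=(X\otimes M)^Q$. For permutation lattices $Y$ one has naturally $\Hom_Q(X,Y)\otimes_\Lambda\tilde M\simeq(Y\otimes M)^Q$. Therefore $\Tor_1^\Lambda(\Sigma_H,\tilde M)$ is the cokernel of $(B'_H\otimes M)^Q\to(J_H\otimes M)^Q$, which embeds in $H^1(Q,T'_H\otimes M)=0$.

Thus $\Tor_1^\Lambda(\Lambda/\rad\Lambda,\tilde M)=0$, and $\tilde M$ is a summand of some $\Lambda^s$. Tensoring with $\Hom_Q(X,R[Q])$ shows that $M\simeq(R[Q]\otimes M)^Q$ is a summand of $\Hom_Q(X,R[Q])^s\simeq X^s$ as an $R[Q]$-module.
\end{proof}

If $|Q|=p$ and $R$ is unramified, $M$ is a permutation lattice if and only if $H^1(Q,M)=0$ (cf.\ \cite{D}, \cite{TW}). So $T_Q$ may then be replaced by $R$.

\subsection{Lattices}
From now on $G$ is an arbitrary finite group.

\begin{proof}[Proof of Theorem A]
Clearly (i) implies (ii) and (iii). If (i) fails, choose a $p$-section $U/V$ of least order such that $M^V$ is not a permutation $R[U/V]$-lattice. Then $M^V$ is critical, and $U/V\in\caC_R$ by Theorem~B. So (ii) implies (i).

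For the dual lattice $M^*=\Hom_R(M,R)$ one has $(M^*)^V\simeq(M_V)^*$. Hence (iii) implies (ii) for $M^*$, and so $M^*$ and $M$ are $p$-permutation lattices. In characteristic $0$, (ii) and (iv) are equivalent by Proposition~\ref{prop:test}.
\end{proof}

\begin{proof}[Proof of Corollary C]
(a) Two non-commuting elements of a special group of exponent $p$ generate a group of order $p^3$. So if $G$ has no section of the stated kind, all its $p$-sections in $\caC_R$ are elementary abelian.

Conversely, let $Q=U/V$ be such a section. Let $C$ be a critical $R[Q]$-lattice, inflated to $U$, and put $M=\ind_U^G(C)$. Then $\res^G_U(M)$ has $C$ as a summand, so $M$ is not a $p$-permutation lattice. Let $U'/V'$ be an elementary abelian $p$-section. By Mackey's formula, $M^{V'}$ is a sum of lattices obtained by conjugation, inflation and induction from the invariants of $C$ on elementary abelian sections of $Q$. These are permutation lattices, since $C$ is critical and $Q$ is not abelian.

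(b) Invariants of invertible lattices are invertible. Conversely, the hypothesis and Theorem~A show that $\Z_{(p)}\otimes M$ is a $p$-permutation lattice for all $p$. By transfer it is a summand of a permutation $\Z_{(p)}[G]$-lattice. Choose a permutation lattice $P$ and a map $P\to M$ which is surjective on the invariants of all subgroups. It splits after localization at every prime, and hence it splits.
\end{proof}

\subsection{Projective dimensions}
Let $\boh^0(M)$ be the cohomological Mackey functor $H\mapsto M^H$. The finitely generated projective cohomological Mackey functors are the $\boh^0(P)$ with $P$ a direct summand of a permutation lattice (cf.\ \cite{Y}, \cite[\S3]{TW}). Since the index of a Sylow $p$-subgroup is invertible in $R$, a functor is projective if its restriction to a Sylow $p$-subgroup is (cf.\ \cite[\S3]{BSW}).

\begin{proof}[Proof of Theorem D]
The functor $\boX\mapsto\boX[U/V]$ is exact and sends $\boh^0(M)$ to $\boh^0(M^V)$. So it preserves projectives, and $\prdim\boX[U/V]\leq\prdim\boX$. Passing to a syzygy, it remains for the first formula to show that $\boX$ is projective if all the listed functors $\boX[U/V]$ are. We may assume that $G$ is a $p$-group.

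The trivial sections show that $M=\boX_{\{1\}}$ is a lattice. The sections of order $p$ show that restriction $\boX_U\to(\boX_V)^{U/V}$ is bijective whenever $|U:V|=p$. By induction on $|U|$, restriction identifies $\boX$ with $\boh^0(M)$. For $U/V\in\caC_R$ the functor $\boh^0(M^V)$ is projective, so $M^V$ is a permutation lattice. By Theorem~A so is $M$, and $\boX$ is projective.

The global dimension can be computed on finitely generated functors. Hence the first formula gives the inequality ``$\leq$'' in the second. Conversely, let $\boY$ be a finitely generated functor for a $p$-section $U/V$. Write it as the cokernel of $\boh^0(f)$, for a map $f$ of permutation $R[U/V]$-lattices. Inflate $f$ to $U$, and let $\boX$ be the cokernel of $\boh^0(\ind_U^Gf)$. By Mackey's formula $\boY$ is a direct summand of $\boX[U/V]$, and so $\prdim\boY\leq\prdim\boX$.
\end{proof}

\end{document}
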